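\documentclass[oneside,english]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\EX}{\mathsf E}
\newcommand{\PR}{\mathsf P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\pin}{p_{\mathrm{in}}}
\newcommand{\pout}{p_{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Boundary visits of LERW and UST branches in arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
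We prove that the boundary visit probabilities of the loop-erased random walk have conformally covariant scaling limits in bounded planar domains of any connectivity, finite or infinite, and on bordered Riemann surfaces of any genus. The visited points may lie on different boundary components. The limits are given by an explicit series and solve the second and third order equations of conformal field theory, which now also differentiate the moduli. The same holds, with equations of all orders, for any number of fused branches of the uniform spanning tree.
\end{abstract}

\maketitle

\section{Introduction}

Karrila, Kyt\"ol\"a, and Peltola \cite{KKP} showed that a loop-erased random walk (LERW) on a grid of mesh $\delta$ uses $N'$ given edges next to the boundary with probability asymptotic to a multiple of $\delta^{3N'}$. They also showed that the coefficient is conformally covariant and solves second and third order partial differential equations (PDEs) of conformal field theory. Their theorem concerns Jordan domains. Its proof inverts Fomin's formula \cite{Fom} in the basis of planar link patterns, and so needs all marked points to lie on one face of a planar graph.

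This article removes the topological hypothesis, both for the LERW and for fused branches of the uniform spanning tree (UST). We first describe the results and then the method.

\subsection{Boundary visit probabilities of the loop-erased random walk}\label{sec: setup}

Let $S$ be a compact connected Riemann surface with boundary, and let $p_1,\ldots,p_d\in\partial S$ be distinct. At each $p_j$ fix a boundary chart $z_j$, with values in the closed upper half-plane $\overline{\bH}$ and $z_j(p_j)=0$. Put $B_j(r)=\{|z_j|<r,\ \im z_j>0\}$. A \emph{marked domain} is a connected open set $\Lambda\subset S\setminus\partial S$ that contains all $B_j(r)$ for some $r>0$, together with the charts. Nothing else is assumed about $\partial\Lambda$.

A marked domain is \emph{flat} if it comes with a smooth immersion $z\colon S\to\C$, holomorphic in the interior, such that each $z_j$ is $z-z(p_j)$ times a power of $\mathrm i$. There are two main sources of examples.
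\begin{itemize}
\item Every bounded domain $\Lambda\subset\C$ that agrees near each $p_j$ with a half-plane bounded by a horizontal or vertical line is flat. Take for $S$ a large disc with a small smooth hole behind each~$p_j$.
\item Every marked domain, of any genus, becomes flat after a change of charts (Lemma~\ref{lem: flat}).
\end{itemize}
A flat domain carries the square grid $z^{-1}(\delta\Z^2)$. Let $V^\delta=V^\delta(\Lambda)$ be the set of grid points surrounded by four closed grid squares lying in $\Lambda$. All other grid points form the wired boundary.

To state the PDEs, fix a marked point $p_j$ and an integer $m\ge1$. For small real $\eps$, let $\Lambda_{m,\eps}$ be the marked domain obtained by removing $B_j(r)$ and sewing in a half-disc with coordinate $w$ by the rule
\begin{equation}\label{eq: sewing}
w=z_j+\eps z_j^{1-m}\qquad\text{near }|z_j|=r .
\end{equation}
The new chart at $p_j$ is $w$. For small $\eps$ the result does not depend on $r$. Let $K_\Lambda$ be the Brownian excursion kernel, that is, the normal derivative of the Green's function of $-\nabla^2$ in both variables. In the chart $z_j$ it has a convergent expansion
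\begin{equation}\label{eq: R}
\pi K_\Lambda(x,x')=\frac1{(x-x')^2}+\sum_{a,b\ge1}R_{ab}\,x^{a-1}x'^{\,b-1}.
\end{equation}
For a function $\zeta$ of marked domains, set
\begin{equation}\label{eq: L}
(\sL^{(j)}_{-m}\zeta)(\Lambda)=-\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0}\zeta(\Lambda_{m,\eps})-\Big(\sum_{a+b=m}R_{ab}\Big)\zeta(\Lambda).
\end{equation}
This is the form taken at central charge $c=-2$ by the Virasoro action on moduli space used in \cite{FK,Dub15}.

\begin{thm*}[Theorem~\ref{thm: visits}]
Let $\Lambda$ be a flat marked domain with marked points $\pin,\pout,\hat p_1,\ldots,\hat p_{N'}$. Let $\lambda^\delta$ be the LERW between the boundary edges nearest to $\pin$ and $\pout$, and let $\hat e^\delta_k$ be the edge at unit distance from the boundary nearest to $\hat p_k$. Then
\[
\frac1{\delta^{3N'}}\,\PR\big[\lambda^\delta\text{ uses }\hat e^\delta_1,\ldots,\hat e^\delta_{N'}\text{ in this order}\big]
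\ \underset{\delta\to0}{\longrightarrow}\ \frac{\zeta(\Lambda)}{K_\Lambda(\pin,\pout)} .
\]
The function $\zeta$ is defined on all marked domains. It is conformally covariant, with weight $1$ at the endpoints and weight $3$ at the visited points. It is positive unless the order of the visits is topologically impossible, and it satisfies
\begin{align}
\big(\sL_{-1}^2-2\sL_{-2}\big)\zeta&=0&&\text{at $\pin$ and at $\pout$},\label{eq: PDE2}\\
\big(\sL_{-1}^3-8\sL_{-2}\sL_{-1}+12\sL_{-3}\big)\zeta&=0&&\text{at each }\hat p_k.\label{eq: PDE3}
\end{align}
\end{thm*}

Let us compare this with the theorem of \cite{KKP}. Suppose that $\Lambda$ is $\bH$ with some holes removed, with marked points $x_k\in\mathbb R$. The deformation \eqref{eq: sewing} then moves the holes and the other marked points along the vector field $(z-x_j)^{1-m}$. If there are no holes, then $R_{ab}=0$, and on covariant functions with weights $h_k$ we get
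\[
\sL^{(j)}_{-m}=\sum_{k\ne j}\Big(\frac{(m-1)h_k}{(x_k-x_j)^m}-\frac1{(x_k-x_j)^{m-1}}\frac{\partial}{\partial x_k}\Big),
\qquad \sL_{-1}^{(j)}=\frac{\partial}{\partial x_j}.
\]
So \eqref{eq: PDE2} and \eqref{eq: PDE3} reduce to the PDEs of \cite{KKP}.

With holes or handles, a visited edge can in general be traversed in either direction, and infinitely many isotopy classes of paths can contribute. Already for one visit in an annulus, the answer involves an infinite product in the modulus; see Appendix~\ref{app}.

As in \cite{KKP}, the boundary is required to be straight near the marked points. Our results concern the probabilities, and we do not prove convergence of the conditioned curves.

\subsection{Connectivity probabilities of fused branches}\label{sec: fused}

Give each $p_j$ a \emph{valence} $s_j\ge1$, with $s_1+\cdots+s_d=2N$, and put
\[
h_j=\tfrac12s_j(s_j+1),\qquad h=h_1+\cdots+h_d .
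\]
Divide $\{1,\ldots,2N\}$ into consecutive blocks $I_1,\ldots,I_d$ of sizes $s_1,\ldots,s_d$. Throughout, $\alpha$ is a pair partition of $\{1,\ldots,2N\}$ with no pair inside a block. It need not be planar. Place points labelled by $I_j$ in increasing order on the diameter of $B_j(r)$. We call $\alpha$ \emph{realizable} if these points can be joined according to $\alpha$ by disjoint piecewise smooth simple arcs in $\Lambda$.

In a flat domain, let $v_a$, $a\in I_j$, be $s_j$ consecutive vertices nearest to $p_j$ in the row of $V^\delta$ next to the boundary, ordered by $\re z_j$. Let $Z^\delta_\alpha$ be the probability that, for every pair $\{a<b\}\in\alpha$, the branch of the wired UST from $v_a$ ends with the boundary edge at $v_b$.

\begin{thm*}[Theorems~\ref{thm: limit} and~\ref{thm: PDE}, Propositions~\ref{prop: cov} and~\ref{prop: pos}]
There is a function $\zeta_\alpha$ of marked domains, given by the absolutely convergent series \eqref{eq: zeta}, such that $\delta^{-h}Z_\alpha^\delta\to\zeta_\alpha(\Lambda)$ in every flat marked domain. It is conformally covariant with weights $h_1,\ldots,h_d$, and it is positive if and only if $\alpha$ is realizable. At each $p_j$ it solves the Benoit--Saint-Aubin equation \cite{BSA} of order $s_j+1$,
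\begin{equation}\label{eq: BSA}
\sum_{k\ge1}\ \sum_{\substack{m_1,\ldots,m_k\ge1\\ m_1+\cdots+m_k=s_j+1}}
\frac{(-2)^{-k}\ \sL^{(j)}_{-m_1}\cdots\sL^{(j)}_{-m_k}\,\zeta_\alpha}{\prod_{i=1}^{k-1}(m_1+\cdots+m_i)(m_{i+1}+\cdots+m_k)}=0 .
\end{equation}
\end{thm*}

The closest earlier result is due to Karrila, Lafay, Peltola, and Roussillon \cite{KLPR}, who proved the convergence and the equations \eqref{eq: BSA} in simply connected domains. In such domains, Karrila \cite{Kar} treated unfused branches on isoradial graphs. Beyond the disc, Zhan \cite{Zha} found the scaling limit of one LERW, without boundary visits, in finitely connected domains. Kenyon \cite{Ken} and Kenyon and Wilson \cite{KW} used flat connections to compute discrete connection probabilities on surfaces. Branches crossing an annulus are studied in \cite{AO,BLLP}. Dub\'edat \cite{Dub15} studied SLE partition functions on bordered surfaces, and their fusion for generic $\kappa$, directly in the continuum.

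\subsection{Steps of the proofs}

Following \cite{Ken,KW}, we twist the Laplacian by a flat $\mathrm{SL}_2(\C)$ connection. This gives a generating function for the topological types of the branches. The idea of recovering probabilities from such a function by complex analysis is due to Basok and Chelkak \cite{BC}, who worked with double-dimer loops and the triangularity found by Fock and Goncharov \cite{FG}. We need a version for arcs on any surface, and give an elementary one in terms of link patterns. It applies to generating functions that grow slowly in the connection.

We obtain this growth bound by moving the twist into a smoothing bilinear form, supported in strips away from the marked points. The generating function becomes an expectation for untwisted symplectic fermions \cite{Kau}, and the cancellations at the fused points become automatic. A related use of smoothing operators for Laplacian determinants appears in \cite{Dub09}. Convergence then follows from Hilbert space approximation, which needs no regularity of $\partial\Lambda$. The PDEs follow by differentiating determinants row by row.

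\subsection{Organization of the article}

Section~\ref{sec: comb} is combinatorial. Section~\ref{sec: UST} contains the discrete formula and its scaling limit. Covariance and positivity are proved in Section~\ref{sec: prop}. Section~\ref{sec: PDE} proves the PDEs and the theorem on boundary visits. Throughout, $A$ and $c$ denote positive constants that may change from line to line, and $\delta$ is small.

\section{Combinatorics of link patterns on a surface}\label{sec: comb}

\subsection{Diagrams and their weights}\label{sec: diagrams}

Consider a disc with $q=d+2n$ disjoint boundary arcs, called \emph{sides} and numbered $1,\ldots,q$ in cyclic order. Of these, $d$ are source sides, and the $j$:th source side carries points labelled by $I_j$. The other sides form $n$ pairs $(i^-,i^+)$, $i=1,\ldots,n$.

A \emph{diagram} $L$ consists of a choice of equally many points on $i^-$ and $i^+$, for each $i$, and a planar pair partition of all points into \emph{links}. Glue the points of $i^-$ to those of $i^+$ in reverse order. A glued pair of points is a \emph{crossing}. The links now form some cycles and $N$ arcs, and the arcs define a pair partition $\alpha_L$ of $\{1,\ldots,2N\}$. We say that $L$ has \emph{type} $\alpha$ if it has no cycles and $\alpha_L=\alpha$. We say that $L$ is \emph{reduced} if no link has both ends on one side.

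Write $[\xi,\xi']=\xi^1\xi'^2-\xi^2\xi'^1$ for two-component vectors, and put $e(y)=(1,y)^T$ and $e_\infty=(0,1)^T$. For variables $x\in(\C^*)^n$ and $y\in\C^q$, define matrices $g_i$ by the first formula below. Evaluating on $e(y_{i^\pm})$ and $e_\infty$ shows that $\det g_i=1$ and gives the second:
\begin{equation}\label{eq: g}
\begin{split}
g_i\,\xi&=x_i\,e(y_{i^-})\,[e(y_{i^+}),\xi]+x_i^{-1}e_\infty[e_\infty,\xi],\\
-g_i^{-1}\xi&=x_i\,e(y_{i^+})\,[e(y_{i^-}),\xi]+x_i^{-1}e_\infty[e_\infty,\xi].
\end{split}
\end{equation}
For a source point $a$ on side $k$, put $\xi_a=e(y_k)$. For an oriented arc or cycle $\gamma$, let $U_\gamma$ be the product, from left to right, of a factor $g_i$ for each crossing from $i^-$ to $i^+$ and a factor $g_i^{-1}$ for each opposite crossing. The \emph{weight} of $L$ is
\begin{equation}\label{eq: weight}
f_L=\sgn(\alpha_L)\prod_{\substack{\text{arcs }\gamma\\ \text{from $a$ to $b>a$}}}[\xi_a,U_\gamma\xi_b]\ \prod_{\text{cycles }\gamma}(2-\tr U_\gamma)\ \in\Z[x^{\pm1},y],
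\end{equation}
where $\sgn$ is the sign with which a pair partition occurs in a Pfaffian.

\begin{lem}\label{lem: reduce}
For every diagram $L$, either $f_L=0$ and $L$ does not have type $\alpha$, or there is a reduced diagram with the same weight, pair partition, and number of cycles.
\end{lem}
\begin{proof}
If $L$ is not reduced, some link joins two adjacent points of one side. If this is a source side, the weight has a factor $[\xi,\xi]=0$, and $\alpha_L$ has a pair inside a block. Otherwise, consider the two adjacent points glued to the ends of the link. If they are linked to each other, there is a cycle with $U_\gamma=1$, so $f_L=0$. If not, erase the four points and merge the three links. The result is planar, and only a factor $g_i^{\pm1}g_i^{\mp1}$ has been removed. Conclude by induction on the number of crossings.
\end{proof}

Grade the Laurent monomials by $\deg x_i=1$ and $\deg y_k=k$.

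\begin{lem}\label{lem: top}
For each reduced diagram $L$ there is a monomial $\mm_L$, of some degree $D\ge1$, such that $f_L=\pm\mm_L+(\text{terms of lower degree})$. The absolute values of the coefficients of $f_L$ in degree $D-k$ sum to at most $D^k$. The map $L\mapsto\mm_L$ is injective.
\end{lem}
\begin{proof}
Expand \eqref{eq: weight} by making three kinds of choices. For each cycle, choose $-\tr U_\gamma$ or $2$. For each remaining crossing, choose the term with $x_i$ or the term with $x_i^{-1}$ in \eqref{eq: g}. Each remaining link then contributes the bracket of the vectors at its two ends. This bracket is $0$ or $\pm1$ if one of the vectors is $e_\infty$. Otherwise it is $\pm(y_{l}-y_{l'})$, where $l>l'$ are the sides of the link, and we choose $y_l$ or $y_{l'}$.

Let $\mm_L$ be the monomial obtained by always choosing the first option, and call each choice of a second option a defect. Every defect lowers the degree by at least one, and a term is determined by its set of defects. If $L$ has $\nu$ crossings, it has $N+\nu$ links and at most $\nu$ cycles. The number of possible defects is thus at most $N+3\nu$, whereas $D\ge\nu+2(N+\nu)$. So at most $D^k$ terms have degree $D-k$.

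For injectivity, read the link pattern as a parenthesis expression along the sides $1,\ldots,q$. The exponent of $x_i$ in $\mm_L$ is the number of points on $i^\pm$, and the exponent of $y_l$ is the number of closing parentheses on side $l$. Since $L$ is reduced, on each side the closing parentheses precede the opening ones. Hence $\mm_L$ determines the expression.
\end{proof}

\subsection{Inversion}

Write $F_\mm$ for the coefficient of the monomial $\mm$ in $F$. We define integers $c_\alpha(\mm)$, and a linear functional
\[
\Phi_\alpha(F)=\sum_\mm c_\alpha(\mm)\,F_\mm ,
\]
by recursion on the degree. If $\mm$ is not of the form $\mm_L$, put $c_\alpha(\mm)=0$. If $\mm=\mm_L$, choose $c_\alpha(\mm)$ so that
\begin{equation}\label{eq: Phi}
\Phi_\alpha(f_L)=\begin{cases}1&\text{if $L$ has type $\alpha$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
This is possible in exactly one way, by Lemma~\ref{lem: top}. By Lemma~\ref{lem: reduce}, Equation~\eqref{eq: Phi} then holds for all diagrams.

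\begin{prop}\label{prop: inversion}
Fix $A_0$. The series $\Phi_\alpha(F)$ has a common summable majorant for all holomorphic functions $F$ on $(\C^*)^n\times\C^q$ such that
\begin{equation}\label{eq: growth}
|F(x,y)|\le\exp\big(A_0\,\rho^{1/(q+1)}\big)\qquad\text{whenever $\rho\ge1$ and all }|x_i|^{\pm1},|y_k|\le\rho .
\end{equation}
In particular, $\Phi_\alpha$ is continuous on this class for locally uniform convergence.
\end{prop}
\begin{proof}
The coefficients $c_\alpha(\mm)$ vanish in degrees $D\le0$. In degree $D\ge1$ we have $|c_\alpha(\mm)|\le(2D)^D$, since Lemma~\ref{lem: top} and induction give
\[
|c_\alpha(\mm)|\le1+\sum_{k=1}^{D-1}D^k(2D)^{D-k}\le(2D)^D .
\]
Let $M\geq 1$ be the sum of the absolute values of the exponents of $\mm$, so that $D\le qM$. Cauchy's estimate with $\rho=M^{q+1}$ gives $|F_\mm|\le e^{A_0M}M^{-(q+1)M}$. Hence $|c_\alpha(\mm)F_\mm|\le(A/M)^M$, which is summable over $\mm$.
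\end{proof}

\section{Uniform spanning trees and their scaling limits}\label{sec: UST}

Choose $n$ disjoint smooth arcs, transversal to $\partial S$ and avoiding the marked points, that cut $S$ into a disc. Thicken them to disjoint strips $W_i\cong[0,1]\times[-3,3]$, with both ends on $\partial S$ and still avoiding the marked points. Let $t\in[-3,3]$ be the transversal coordinate, so that the cuts are $\{t=0\}$. Take $r$ so small that the half-discs $B_j=B_j(r)\subset\Lambda$ and the strips are at positive distances from each other.

The cut surface is a disc as in Section~\ref{sec: diagrams}. Its source sides are the diameters of the $B_j$, and $i^-$ and $i^+$ are the banks $t<0$ and $t>0$ of the $i$:th cut. Statements involving $\delta$ refer to flat domains.

\subsection{The connectivity partition functions}

For $V\subset V^\delta$, let $\Delta_V$ be the matrix on $V$ with entries $4$ on the diagonal and $-1$ between neighbours. For a set of vertices $\gamma\subset V$, put
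\[
w_V(\gamma)=\det\Delta_{V\setminus\gamma}\big/\det\Delta_V,\qquad w=w_{V^\delta}.
\]
By the matrix-tree theorem,
\begin{equation}\label{eq: Z}
Z_\alpha^\delta=\sum_\gamma w(\gamma),
\end{equation}
where $\gamma$ runs over the families of $N$ vertex-disjoint simple paths in $V^\delta$ that join $v_1,\ldots,v_{2N}$ according to~$\alpha$.

For an edge $uv$ in $W_i$ with $t(u)<0\le t(v)$, put $U_{uv}=g_i$ and $U_{vu}=g_i^{-1}$. For all other edges put $U_{uv}=1$. Let $\psi_v=(\psi_v^1,\psi^2_v)^T$, $v\in V^\delta$, be Grassmann variables with $\int\psi_v^1\psi_v^2=1$, and let $\psi=0$ off $V^\delta$. The bracket of two such odd vectors is symmetric. Define
\begin{equation}\label{eq: action}
\sS_g(\psi)=\frac12\sum_{uv}[\psi_u-U_{uv}\psi_v,\,\psi_u-U_{uv}\psi_v]
=4\sum_v\psi_v^1\psi_v^2-\sum_{uv}[\psi_u,U_{uv}\psi_v],
\end{equation}
with sums over unoriented edges, and
\begin{equation}\label{eq: Fdelta}
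F^\delta(x,y)=\frac{\delta^{-h}}{\det\Delta_{V^\delta}}\int e^{\sS_g(\psi)}\prod_{a=1}^{2N}[\xi_a,\psi_{v_a}].
\end{equation}
The next lemma is a form of the twisted matrix-tree theorem of \cite{Ken,KW}.

\begin{lem}\label{lem: expansion}
We have $\delta^hF^\delta=\sum_\Gamma w(\Gamma)f_\Gamma$. Here $\Gamma$ runs over vertex-disjoint families in $V^\delta$ consisting of $N$ simple paths that pair $v_1,\ldots,v_{2N}$ and any number of simple cycles, and $f_\Gamma$ is given by \eqref{eq: weight}. Consequently,
\[
\delta^{-h}Z^\delta_\alpha=\Phi_\alpha(F^\delta).
\]
\end{lem}
\begin{proof}
Expand the exponential. A term survives only if it has two Grassmann factors at each vertex. It therefore covers $V^\delta$ by paths between the $v_a$, cycles, doubled edges, and isolated vertices. Integrating out one vertex gives $\int[X,\psi_v][\psi_v,Y]=-[X,Y]$. By this rule a path contributes $[\xi_a,U_\gamma\xi_b]$, a cycle $-\tr U_\gamma$, a doubled edge $-1$, and an isolated vertex $4$. Arranging the sources in pairs produces the sign of the pair partition.

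Write $-\tr U_\gamma=(2-\tr U_\gamma)-2$, and let $\Gamma$ consist of the paths and of the cycles for which the first summand is chosen. The rest of the covering has the weights of the untwisted case, so its sum is $\det\Delta_{V^\delta\setminus\Gamma}$. This proves the expansion.

Now extend the paths straight from the $v_a$ to $\partial S$, and shift the cuts slightly towards $t<0$ into general position. If $\Gamma$ has a cycle that misses the cuts, then $f_\Gamma=0$. Otherwise $\Gamma$ defines a diagram of weight $f_\Gamma$. The last claim follows from \eqref{eq: Phi} and \eqref{eq: Z}.
\end{proof}

\subsection{Strip forms and boundary functionals}\label{sec: forms}

Let $\sH=H^1_0(\Lambda)$, with the conformally invariant inner product $(f,f')=\int\nabla f\cdot\nabla f'$ and its norm $\|\cdot\|$. For open $O\subset\Lambda$, let $P_O$ be the orthogonal projection onto $H^1_0(O)^\perp$. It replaces $f$ inside $O$ by its harmonic extension.

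Fix smooth functions $\eta_+(t)$ and $\eta_-(t)$, supported in $(-1,3)$ and $(-3,1)$ respectively, with $\eta_++\eta_-=1$ on $[-\frac52,\frac52]$. For the strip $W_i$, put $O=\Lambda\cap\{|t|<2\}$ and define a bilinear form on $\sH$ by
\[
C_i(f,f')=(J_-f,J_+f'),\qquad J_\pm f=P_O(\eta_\pm f).
\]
By Schwarz reflection, we can also define $\ell_{j,a}\in\sH^*$ by the expansion
\begin{equation}\label{eq: ell}
P_{B_j}f=\sum_{a\ge1}\ell_{j,a}(f)\,\frac{\im z_j^a}{a}\qquad\text{in }B_j .
\end{equation}

For the lattice versions, cut each grid square along a diagonal and interpolate linearly. The functions supported on $V^\delta(O)$ then form a subspace $\sH^\delta(O)\subset H^1_0(O)$, on which $(f,f)=\sum_{uv}(f(u)-f(v))^2$. Write $\sH^\delta=\sH^\delta(\Lambda)$, and let $P^\delta_O$ be the projection onto $\sH^\delta(O)^\perp$. Every function in $C_c^\infty(O)$ is a limit of its interpolations, so
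\begin{equation}\label{eq: strong}
P_O^\delta\to P_O\quad\text{strongly, for every open }O\subset\Lambda .
\end{equation}
On the lattice, a product $\eta f$ of a smooth function and $f\in\sH^\delta$ is taken at the vertices. It differs from the true product by $O(\delta)\|f\|$ in norm, because on each triangle the second derivatives of the true product are $O(|f|+|\nabla f|)$.

Define $J^\delta_\pm$ and $C_i^\delta$ on $\sH^\delta$ with these conventions. Also put
\[
\ell^\delta_{j,a}(f)=\frac{\delta^{-a}}{(a-1)!}\,\big(\mathsf D^{a-1}P^\delta_{B_j}f\big)(v_{\min I_j}),
\]
where $\mathsf D$ is the forward difference along the boundary row. Extend $C_i^\delta$ and $\ell_{j,a}^\delta$ to $\sH$ by the orthogonal projection onto $\sH^\delta$.

\begin{lem}\label{lem: approx}\
\begin{enumerate}
\item[(a)] For every $M\in\mathbb N$, the $k$:th singular values of $C_i$ and $C_i^\delta$ are $O(k^{-M})$, uniformly in small $\delta$.
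\item[(b)] As $\delta\to0$, we have $C_i^\delta\to C_i$ in trace norm and $\ell^\delta_{j,a}\to\ell_{j,a}$ in $\sH^*$.
\item[(c)] The same uniform bound and convergence hold for the forms and functionals of marked domains $\Lambda_\nu\uparrow\Lambda$ containing the $B_j$, extended to $\sH$ by projection.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We treat the continuum and the lattice together. Put $u_-=J_-f$ and $u_+=J_+f'$. Both are harmonic in $O$, and $u_+=0$ for $t\le-2$. The functions $\eta_+u_-$ and $\eta_-u_+$ belong to $H^1_0(O)$, or to $\sH^\delta(O)$ on the lattice. Hence
\begin{equation}\label{eq: commutator}
C_i(f,f')=(\eta_-u_-,u_+)-(u_-,\eta_-u_+).
\end{equation}
In the two cases, the right side equals
\begin{equation}\label{eq: flux}
\int\nabla\eta_-\cdot(u_-\nabla u_+-u_+\nabla u_-),
\qquad
\sum_{vv'}\big(\eta_-(v)-\eta_-(v')\big)\big(u_-(v')u_+(v)-u_-(v)u_+(v')\big),
\end{equation}
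respectively. Only the region $|t|\le\frac54$ contributes.

Choose smooth functions $\theta_0(t),\ldots,\theta_{2M}(t)$ supported in $(-\frac74,\frac74)$, with $\theta_0=1$ on $[-\frac54,\frac54]$ and $\theta_{l+1}=1$ near the support of $\theta_l$. We may replace $u_-$ by $\theta_0u_-$ in \eqref{eq: commutator}, so $|C_i(f,f')|\le A\|\theta_0u_-\|\,\|f'\|$. Since $(u_-,\theta_l^2u_-)=0$, the number $\|\theta_lu_-\|^2$ equals
\[
\int u_-^2|\nabla\theta_l|^2,\qquad\text{respectively}\qquad\sum_{vv'}u_-(v)u_-(v')\big(\theta_l(v)-\theta_l(v')\big)^2 .
\]
In both cases $\|\theta_lu_-\|\le A\|\theta_{l+1}u_-\|_{L^2}$, where $L^2$ refers to a fixed smooth conformal metric on $S$.

Suppose that $\theta_1u_-,\ldots,\theta_{2M}u_-$ are orthogonal to the first $k$ Dirichlet eigenfunctions of $S$. By Weyl's law, $\|\theta_lu_-\|\le Ak^{-1/2}\|\theta_{l+1}u_-\|$ for each $l<2M$. Therefore $|C_i(f,f')|\le Ak^{-M}\|f\|\,\|f'\|$. We imposed $2Mk$ linear conditions on $f$, so (a) follows from the min-max principle.

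(b) Let $f_\delta\to f$ and $f'_\delta\to f'$ weakly in $\sH$, along a sequence $\delta\to0$. By \eqref{eq: strong}, their projections onto $\sH^\delta$ have the same weak limits. For the same reason, the corresponding functions $u_\pm^\delta$ converge weakly to $u_\pm$, and hence strongly in $L^2$ by Rellich's theorem. By \eqref{eq: commutator}, $C_i^\delta(f_\delta,f'_\delta)$ is the integral in \eqref{eq: flux}, evaluated at $u_\pm^\delta$, plus $O(\delta)$. So it tends to $C_i(f,f')$. Since $C_i$ is compact and the unit ball of $\sH$ is weakly compact, this proves convergence in operator norm. By (a), the convergence holds in trace norm.

Similarly, $P^\delta_{B_j}$ applied to the projection of $f_\delta$ converges in $L^2$ to $P_{B_j}f$. After odd reflection in the boundary row, these functions are discrete harmonic in a fixed disc. All their difference quotients therefore converge locally uniformly to the corresponding derivatives \cite{CFL}. Thus $\ell^\delta_{j,a}(f_\delta)\to\ell_{j,a}(f)$, and norm convergence follows as before.

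(c) The same proof applies, with $H^1_0(O\cap\Lambda_\nu)$ in place of $\sH^\delta(O)$ and with true products.
\end{proof}

\subsection{A formula for the generating function}\label{sec: gauss}

Consider the complex Grassmann algebra generated by symbols $\psi^1(\ell)$ and $\psi^2(\ell)$, linear in $\ell\in\sH^*$, and write $\psi(\ell)=(\psi^1(\ell),\psi^2(\ell))^T$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $\sH^*$. Define a linear functional by
\begin{equation}\label{eq: Wick}
\EX\Big[\prod_{k=1}^M\psi^1(\ell_k)\psi^2(\ell_k')\Big]=\det\big(\langle\ell_k,\ell'_l\rangle\big)_{k,l=1}^M ,
\end{equation}
and $\EX=0$ on monomials with unequal numbers of $\psi^1$ and $\psi^2$. Equivalently, $\EX$ is given by Wick's Pfaffian formula with the contractions
\[
\EX\big[[\xi,\psi(\ell)]\,[\xi',\psi(\ell')]\big]=[\xi,\xi']\,\langle\ell,\ell'\rangle .
\]
In particular, it is invariant under $\mathrm{SL}_2(\C)$.

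Give a monomial the size $\prod2\|\ell\|$, the product being over its factors. Let $\|X\|$ be the infimum of $\sum|\text{coefficient}|\cdot\text{size}$ over all ways of writing $X$ as a linear combination of monomials, and complete to a Banach algebra. The Gram--Hadamard inequality gives $|\EX[X]|\le\|X\|$. This bound persists if $\langle\cdot,\cdot\rangle$ in \eqref{eq: Wick} is replaced by any complex bilinear form of norm at most $4$.

Let $C_i=\sum_k\sigma_{ik}\,\omega_{ik}\otimes\omega'_{ik}$ be a singular value decomposition, with $\sigma_{ik}>0$ and unit vectors $\omega_{ik},\omega'_{ik}\in\sH^*$. These functionals vanish on functions supported off $W_i$. Write $\xi^{(j)}$ for the common value of $\xi_a$, $a\in I_j$, and set
\[
Q=\sum_{i,k}\sigma_{ik}\big[\psi(\omega_{ik}),(g_i-1)\psi(\omega'_{ik})\big],
\qquad
X_j=\prod_{a=1}^{s_j}(a-1)!\,\big[\xi^{(j)},\psi(\ell_{j,a})\big].
\]
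The element $Q$ depends linearly on the forms $C_i$, and continuously in trace norm. For any marked domain we now define
\begin{equation}\label{eq: zeta}
F(x,y)=\EX\big[e^QX_1\cdots X_d\big],\qquad
\zeta_\alpha(\Lambda)=\Phi_\alpha(F)=\sum_\mm c_\alpha(\mm)\,F_\mm .
\end{equation}

We will use the following observation. Every functional in \eqref{eq: zeta} vanishes on $H^1_0(B_j)$, and $[\xi^{(j)},\xi^{(j)}]=0$. Hence, by Wick's formula,
\begin{itemize}
\item[$(*)$] $F$ is unchanged if we add to the $\ell_{j,a}$ any functionals $(f_a,\cdot)$ with $f_a\in H^1_0(B_j)$.
\end{itemize}
Replacing $B_j$ in \eqref{eq: ell} by a smaller half-neighbourhood of $p_j$ is a change of this kind. So $F$ does not depend on the half-neighbourhood. Define $Q^\delta$ and $X_j^\delta$ in the same way from $C_i^\delta$ and $\ell_{j,a}^\delta$. Then $(*)$ holds for them with $\sH^\delta(B_j)$ in place of $H_0^1(B_j)$.

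\begin{lem}\label{lem: untwist}
We have $F^\delta=\EX\big[e^{Q^\delta}X_1^\delta\cdots X_d^\delta\big]$.
\end{lem}
\begin{proof}
We change variables in \eqref{eq: Fdelta}. In the strip $W_i$, put $\widetilde\psi=\psi+(g_i-1)J_+^\delta\psi$, and define
\[
\sU\psi=\widetilde\psi\quad\text{for }-\tfrac52\le t<0,\qquad
\sU\psi=g_i^{-1}\widetilde\psi\quad\text{for }0\le t\le\tfrac52 .
\]
Elsewhere let $\sU\psi=\psi$. At a vertex of $V^\delta\setminus V^\delta(O)$ with $|t|\le\frac52$, we have $|t|>1$, and $J_+^\delta\psi$ equals $0$ or $\psi$ according to the sign of $t$. So $\sU$ changes only the values on $V^\delta(O)$. On functions supported there, $J^\delta_+$ vanishes, and $\sU$ acts at each vertex by $1$ or $g_i^{-1}$. Hence $\sU$ is block triangular with determinant one, and it fixes the variables $\psi_{v_a}$.

An edge with an endpoint in $V^\delta(O)$ contributes to $\sS_g(\sU\psi)$ what it contributes to the untwisted action $\sS_1(\widetilde\psi)$. On these edges,
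\[
\psi=\psi_0+J^\delta_-\psi+J^\delta_+\psi,\qquad \widetilde\psi=\psi_0+J^\delta_-\psi+g_iJ^\delta_+\psi ,
\]
where $\psi_0$ is supported on $V^\delta(O)$. By harmonicity, there are no cross terms involving $\psi_0$. The term quadratic in $J_+^\delta\psi$ is unaffected by $g_i$, because $\det g_i=1$. Only the cross term between $J_-^\delta\psi$ and $J^\delta_+\psi$ changes, and no other edges contribute to that term. Thus
\[
\sS_g(\sU\psi)=\sS_1(\psi)+Q^\delta .
\]

The normalized integral against $e^{\sS_1}$ is $\EX$, with $\psi_v$ corresponding to evaluation at $v$ on $\sH^\delta$. By $(*)$, for $a\in I_j$ we may replace $f\mapsto f(v_a)$ by $f\mapsto(P^\delta_{B_j}f)(v_a)$. Finally, the exterior product of evaluations at $s_j$ consecutive vertices equals that of the differences $\mathsf D^0,\ldots,\mathsf D^{s_j-1}$ at the first one. The sources in $I_j$ therefore give $\delta^{1+2+\cdots+s_j}X_j^\delta=\delta^{h_j}X_j^\delta$.
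\end{proof}

\subsection{Scaling limits}

\begin{thm}\label{thm: limit}
The series \eqref{eq: zeta} converges absolutely for every marked domain $\Lambda$. If $\Lambda$ is flat, then $\delta^{-h}Z^\delta_\alpha\to\zeta_\alpha(\Lambda)$ as $\delta\to0$. If $\Lambda_\nu\uparrow\Lambda$ are marked domains, then $\zeta_\alpha(\Lambda_\nu)\to\zeta_\alpha(\Lambda)$.
\end{thm}
\begin{proof}
Let $\rho\ge1$ and $|x_i|^{\pm1},|y_k|\le\rho$. The entries of $g_i-1$ are then at most $3\rho^3$ in absolute value. The element $Q$ is a sum of commuting monomials of square zero, four for each $(i,k)$. For $0<\beta\le1$ we have $\log(1+u)\le u^\beta/\beta$, so
\[
\|e^Q\|\le\prod_{i,k}\big(1+12\rho^3\sigma_{ik}\big)^4\le\exp\Big(\frac4\beta\,(12\rho^3)^\beta\sum_{i,k}\sigma_{ik}^\beta\Big).
\]
Also $\|X_1\cdots X_d\|\le A\rho^{2N}$. Take $\beta=1/(3q+3)$. By Lemmas~\ref{lem: approx} and~\ref{lem: untwist}, the functions $F$ and $F^\delta$ are holomorphic and satisfy \eqref{eq: growth} with a common constant.

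By Lemma~\ref{lem: approx}(b), $Q^\delta\to Q$ and $X^\delta_j\to X_j$ in the Banach algebra, locally uniformly in $(x,y)$. So $F^\delta\to F$ locally uniformly. Lemma~\ref{lem: expansion} and Proposition~\ref{prop: inversion} now give the first two claims. The third follows in the same way from Lemma~\ref{lem: approx}(c).
\end{proof}

\section{Conformal covariance and positivity}\label{sec: prop}

\subsection{Conformal covariance}

We first show that every surface carries a suitable grid.

\begin{lem}\label{lem: flat}
For every $S$ and $p_1,\ldots,p_d$, there is a smooth immersion $z\colon S\to\C$, holomorphic in the interior, such that $z-z(p_j)$ is a boundary chart at $p_j$ for each $j$.
\end{lem}
\begin{proof}
The surface $S$ lies in an open Riemann surface, namely its double with one point removed. On an open Riemann surface there is a holomorphic function without critical points that has prescribed noncritical jets at finitely many points \cite[Theorem~2.1]{For}. Choose such a function $\varphi$ with $\varphi=z_j+O(z_j^4)$ at each $p_j$.

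Let $\theta$ be a smooth bump function equal to one near $0$. Define $b_\eps$ on $\partial S$ as $-\theta(z_j/\eps)\im\varphi$ near $p_j$ and as zero elsewhere. Then $\|b_\eps\|_{C^3}=O(\eps)$.

Consider the linear map that sends a smooth function on $\partial S$ to the conjugate periods of its harmonic extension. It has finite rank and is continuous in $L^1(\partial S)$. Functions vanishing near the marked points are dense in $L^1$, so the images of finitely many of them span the range. Adding to $b_\eps$ a combination of these, with coefficients $O(\eps)$, makes all periods vanish. The harmonic extension is then $\im\varphi_\eps$, where $\varphi_\eps$ is holomorphic and smooth up to $\partial S$. By the Schauder estimates, $\mathrm d\varphi_\eps=O(\eps)$ uniformly. For small $\eps$, the function $z=\varphi+\varphi_\eps$ is an immersion, and it is real and increasing along $\partial S$ near each $p_j$.
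\end{proof}

\begin{prop}\label{prop: cov}
The number $\zeta_\alpha(\Lambda)$ does not depend on the cuts or on the other auxiliary choices. Let $\phi\colon\Lambda\to\Lambda'$ be a conformal bijection of marked domains, possibly in different surfaces. Suppose that each $z_j'\circ\phi\circ z_j^{-1}$ extends to a conformal map near $0$ that preserves the real line and fixes $0$, with derivative $\lambda_j$ there. Then
\[
\zeta_\alpha(\Lambda)=\prod_{j=1}^d\lambda_j^{h_j}\times\zeta_\alpha(\Lambda').
\]
\end{prop}
\begin{proof}
First change only the charts, to $z_j'=\lambda_jz_j+O(z_j^2)$, keeping the half-neighbourhoods fixed as $(*)$ allows. By \eqref{eq: ell}, $\ell_{j,a}$ equals $\lambda_j^a\ell'_{j,a}$ plus a combination of the $\ell'_{j,b}$ with $b<a$. So $X_j=\lambda_j^{h_j}X_j'$, which is the asserted rule.

By Lemma~\ref{lem: flat} we may thus assume that $\Lambda$ is flat. Then $\zeta_\alpha(\Lambda)$ is the limit of $\delta^{-h}Z_\alpha^\delta$, which involves no auxiliary choices. For the same reason, $\zeta_\alpha(\Lambda)$ is unchanged if $S$ is replaced by a smooth compact subsurface whose interior contains $\Lambda$. If $\phi$ extends to an isomorphism of the ambient surfaces, the claim now follows, because the construction of $F$ uses only the conformal structure and the charts.

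In general, $\phi$ extends to short open boundary arcs around the $p_j$. Choose smooth compact connected subsurfaces $S_\nu$ of the union of $\Lambda$ and these arcs, whose interiors are marked domains increasing to $\Lambda$. Apply the previous case to $\phi\colon S_\nu\to\phi(S_\nu)$, and let $\nu\to\infty$ using Theorem~\ref{thm: limit}.
\end{proof}

\subsection{Positivity}

We recall some properties of the weights $w_V$; see \cite[Chapter~9]{LL}. For disjoint sets we have $w_V(\gamma\cup\gamma')=w_V(\gamma)\,w_{V\setminus\gamma}(\gamma')$. Moreover, $w_V(\gamma)$ is $4^{-|\gamma|}$ times the exponential of the random walk loop measure of the loops in $V$ that meet $\gamma$. In particular, it increases with $V$ and factorizes over non-adjacent parts of $V$. If $\gamma$ is a simple path, then $w_V(\gamma)$ is also the total weight of the walks in $V$ with loop-erasure $\gamma$, where a walk of $k$ steps has weight $4^{-k-1}$.

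\begin{prop}\label{prop: pos}
If $\alpha$ is realizable, then $\zeta_\alpha(\Lambda)>0$. Otherwise $\zeta_\alpha(\Lambda)=0$.
\end{prop}
\begin{proof}
We may assume that $\Lambda$ is flat. If $\alpha$ is not realizable, the sum \eqref{eq: Z} is empty. If it is realizable, we must show that $Z_\alpha^\delta\ge c\,\delta^h$.

Choose realizing arcs that leave the boundary perpendicularly. Measure the height $\im z_j$ in a small fixed unit. At $p_j$ take a rectilinear \emph{comb} $D_j\subset\Lambda$. It consists of a base rectangle of height $1$ standing on the boundary around $p_j$ and the $s_j$ endpoints, and of $s_j$ separate rectangular \emph{teeth} that follow the arcs from height $1$ to height $5$. For each pair $\{a,b\}\in\alpha$, join the tops of the teeth $a$ and $b$ by a thin tube along the arc, disjoint from the combs. Let $T$ be the union of the tube and the two teeth. We arrange that the sets $T$ have disjoint closures. Each of these sets is identified with the vertices of $V^\delta$ in it. Let $u_a$ be a vertex at height about $2$ in the middle of tooth $a$, and let $E_a$ be the part of this tooth at height at most $3$.

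\emph{Step 1: cutting the paths.} A \emph{bridge} for $\{a,b\}$ is a simple path in $T$ from a vertex $\tau_a\in E_a$ to a vertex $\tau_b\in E_b$, with no other vertex in $E_a\cup E_b$. Choose a bridge $\mu_T$ in every $T$, and let $\mu$ be their union. In each $D_j\setminus\mu$ choose disjoint paths from $v_a$ to a neighbour of $\tau_a$, for $a\in I_j$. Concatenation gives a term of \eqref{eq: Z}. Different choices give different terms, since $\tau_a$ and $\tau_b$ are the last visit to $E_a$ and the first visit to $E_b$ of the path from $v_a$ to $v_b$.

Let $H_b(v)$ be the probability that a random walk from $v$ leaves $D_j\setminus\mu$ at $\tau_b$. By Fomin's formula \cite{Fom}, the total $w_{D_j\setminus\mu}$-weight of the paths in $D_j\setminus\mu$ is $\det(H_b(v_a))_{a,b\in I_j}$. Indeed, planarity of the comb excludes all other permutations. Hence
\begin{equation}\label{eq: lower}
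Z_\alpha^\delta\ge\sum_\mu\ \prod_Tw_T(\mu_T)\prod_{j=1}^d\det\big(H_b(v_a)\big)_{a,b\in I_j}.
\end{equation}

\emph{Step 2: the determinants.} We claim that, uniformly in $\mu$ and in small $\delta$,
\begin{equation}\label{eq: det}
\det\big(H_b(v_a)\big)_{a,b\in I_j}\ge c\,\delta^{h_j}\prod_{b\in I_j}H_b(u_b).
\end{equation}
It suffices to consider a sequence $\delta\to0$, with bridges such that all $H_b(u_b)>0$, and to prove the bound along a subsequence.

The component of the slit comb that contains the base is a simply connected grid domain in the plane. Map it onto $\bH$ so that a fixed point of the base goes to $\mathrm i$ and the boundary point nearest to $p_j$ goes to $0$. Along a subsequence, these maps converge below height $3$, and by reflection near $p_j$, to a conformal map $\varphi$. The boundary segments that separate $p_j$ and the teeth from one another have harmonic measure bounded below. So the boundary edges at the different $\tau_b$ are mapped into disjoint closed arcs of $\partial\bH\cup\{\infty\}$ that avoid $0$ and can be taken independent of $\delta$.

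In simply connected grid domains of large inradius, the harmonic measure of any boundary edge, normalized at the centre, is uniformly close to the normalized Poisson kernel on hyperbolically bounded sets \cite[Proposition~2.2]{LSW}. Passing to a further subsequence, $H_b/H_b(u_b)$ therefore converges to a positive mixture of Poisson kernels. By the boundary Harnack principle and reflection at the straight boundary, all difference quotients converge near $p_j$. The normal derivative of the limit has the form
\[
\varphi'(x)\int\frac{\nu_b(\mathrm d\lambda)}{(1-\lambda\varphi(x))^2},
\]
where the $\nu_b$ are nonzero finite positive measures on disjoint compact intervals. Consequently, $\delta^{-h_j}\det(H_b(v_a)/H_b(u_b))$ tends to the Wronskian of these functions at $0$. The Wronskian is a nonzero multiple of
\[
\int\prod_{b<b'}(\lambda_{b'}-\lambda_b)\prod_b\nu_b(\mathrm d\lambda_b),
\]
and the integrand has a constant strict sign. Since the determinants are non-negative, \eqref{eq: det} follows.

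\emph{Step 3: the bridges.} Fix $\{a,b\}\in\alpha$, and let $T'\subset T$ be the union of its two teeth. Restricting the walks that define $H_a(u_a)$ and $H_b(u_b)$ to $T'$, we see from \eqref{eq: lower} and \eqref{eq: det} that it remains to prove
\begin{equation}\label{eq: tube}
\sum_{\mu_T,\gamma',\gamma''}w_T(\mu_T)\,w_{T'\setminus\mu_T}(\gamma'\cup\gamma'')\ge c .
\end{equation}
Here $\gamma'$ and $\gamma''$ are simple paths in $T'\setminus\mu_T$ from $u_a$ and $u_b$ to neighbours of $\tau_a$ and $\tau_b$.

Call a walk in $T$ from $u_a$ to $u_b$ \emph{good} if it does not return to $E_a$ after exceeding height $4$ in tooth $a$, and its reversal has the same property in tooth $b$. The good walks have total weight at least $c$. Indeed, by the invariance principle, a random walk follows $T$ in this manner to a small disc around $u_b$ with probability at least $c$. From that disc, the Green's function to $u_b$ within $E_b$ is at least $c$. The loop-erasure of a good walk is a subsequence of it, and so is good. Thus $\sum w_T(\gamma)\ge c$, summed over good simple paths.

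A good simple path splits as $\gamma'\cup\mu_T\cup\gamma''$, with $\gamma'$ and $\gamma''$ at height at most $4$. The logarithm of the ratio between $w_T(\gamma)$ and the corresponding term of \eqref{eq: tube} is at most the measure of the loops in $T$ that cross a tooth between heights $4$ and $5$. Under the immersion $z$, which has bounded multiplicity, these become loops of macroscopic diameter in a bounded planar set. Their measure is bounded uniformly in $\delta$ \cite{LTF}. This proves \eqref{eq: tube}.
\end{proof}

\section{Boundary visit probabilities and PDEs of all orders}\label{sec: PDE}

Fix $j$, and write $z=z_j$, $s=s_j$, $\ell_a=\ell_{j,a}$, and $\sL_{-m}=\sL^{(j)}_{-m}$. For positive integers $a_1,\ldots,a_s$, let $\zeta[a_1,\ldots,a_s]$ be defined by \eqref{eq: zeta} with $X_j$ replaced by $\prod_{k=1}^s[\xi^{(j)},\psi(\ell_{a_k})]$. The series converges as in Theorem~\ref{thm: limit}, and $(*)$ still applies. The result is antisymmetric in the indices, and $\zeta_\alpha$ is a constant multiple of $\zeta[1,\ldots,s]$. When $\Lambda$ is deformed near $p_j$, we keep the strips fixed.

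\subsection{Variation of the conformal structure}

\begin{lem}\label{lem: Ward}
The function $\eps\mapsto\zeta[a_1,\ldots,a_s](\Lambda_{m,\eps})$ is analytic near $0$. If $\{1,\ldots,m-1\}\subset\{a_1,\ldots,a_s\}$, then
\[
\sL_{-m}\,\zeta[a_1,\ldots,a_s]=\sum_{k=1}^sa_k\,\zeta[a_1,\ldots,a_k+m,\ldots,a_s].
\]
\end{lem}
\begin{proof}
Let $\theta$ be a smooth function of $|z|$, equal to $0$ for $|z|\le r/3$ and to $1$ for $|z|\ge2r/3$. We realize $\Lambda_{m,\eps}$ on the set $\Lambda$ by declaring $w=z+\eps\theta z^{1-m}$ to be conformal on $B_j(r)$. The space $\sH$ does not change. Its inner product $(\cdot,\cdot)_\eps$ changes only through the region $r/3\le|z|\le2r/3$, and depends analytically on $\eps$ in operator norm.

By $(*)$, we may define the $\ell_a$ using $B_j(r/4)$. Then all forms and functionals in \eqref{eq: zeta} are independent of $\eps$, and only the dual inner product $\langle\cdot,\cdot\rangle_\eps$ in \eqref{eq: Wick} varies. It extends holomorphically to small complex $\eps$, with norm at most $4$. The bound \eqref{eq: growth} is therefore uniform in $\eps$. By Proposition~\ref{prop: inversion}, this proves analyticity and lets us differentiate term by term, both in $\Phi_\alpha$ and in the expansion of $e^Q$. A dot will denote $\mathrm d/\mathrm d\eps$ at $0$.

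Suppose that $f,f'\in\sH$ are harmonic in $\{r/4<|z|<r\}$. Then $\chi_f=2\mathrm i\,\partial_zf$ extends by reflection to a holomorphic function on the full annulus, equal to the normal derivative of $f$ on the real line. The Beltrami coefficient of $w$ is $\eps\,\partial_{\bar z}(\theta z^{1-m})+O(\eps^2)$. Hence, by reflection and Stokes' theorem,
\begin{equation}\label{eq: variation}
(f,f')^{\boldsymbol\cdot}=2\re\int_{B_j(r)}\partial_{\bar z}(\theta z^{1-m})\,\chi_f\chi_{f'}
=\frac1{2\mathrm i}\oint z^{1-m}\chi_f\chi_{f'}\,\mathrm dz .
\end{equation}
Let $f_\ell\in\sH$ represent the functional $\ell$, and write $\chi_\ell=\chi_{f_\ell}$. Then $\langle\ell,\ell'\rangle^{\boldsymbol\cdot}=-(f_\ell,f_{\ell'})^{\boldsymbol\cdot}$.

Call $\ell$ \emph{exterior} if it vanishes on $H^1_0(B_j(r))$. All functionals in \eqref{eq: zeta} other than the $\ell_a$ are exterior. For exterior $\ell$, the function $f_\ell$ is harmonic in $B_j(r)$, so \eqref{eq: ell} gives the first formula below. Outside $B_j(r/4)$, the function $f_{\ell_a}$ is the coefficient of $x^{a-1}$ in the Poisson kernel of $\Lambda$ with pole at $x$. So \eqref{eq: R} gives the second:
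\[
\chi_\ell=\sum_{b\ge1}\langle\ell_b,\ell\rangle\,z^{b-1},\qquad
\pi\chi_{\ell_a}=a\,z^{-a-1}+\sum_{b\ge1}R_{ab}\,z^{b-1}.
\]
Inserting these in \eqref{eq: variation}, we get for exterior $\ell$ and $\ell'$
\begin{align}
-\langle\ell,\ell'\rangle^{\boldsymbol\cdot}&=\pi\sum_{b=1}^{m-1}\langle\ell_{m-b},\ell\rangle\,\langle\ell_b,\ell'\rangle,\label{eq: row ext}\\
-\langle\ell_a,\ell'\rangle^{\boldsymbol\cdot}&=a\,\langle\ell_{a+m},\ell'\rangle+\sum_{b=1}^{m-1}R_{a,m-b}\,\langle\ell_b,\ell'\rangle.\label{eq: row int}
\end{align}

Fix $(x,y)$. By $\mathrm{SL}_2(\C)$ invariance, we may choose the basis so that $[\xi^{(j)},\psi]=\psi^1$. Every nonzero term in the expansion of the generating function is then a multiple of a determinant \eqref{eq: Wick}. Its columns are indexed by exterior functionals. Its rows are indexed by $\ell_{a_1},\ldots,\ell_{a_s}$ and by exterior functionals.

Differentiate one row at a time. By hypothesis, the rows $\ell_1,\ldots,\ell_{m-1}$ are present. So \eqref{eq: row ext} contributes nothing. In the sum in \eqref{eq: row int}, only $b=a$ contributes. These terms add up to $\sum_{a=1}^{m-1}R_{a,m-a}$ times the original determinant, which is exactly what is subtracted in \eqref{eq: L}. The first term of \eqref{eq: row int} gives the asserted sum. It remains to apply $\Phi_\alpha$.
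\end{proof}

\subsection{The partial differential equations}

\begin{thm}\label{thm: PDE}
The function $\zeta_\alpha$ satisfies \eqref{eq: BSA} at every marked point of every marked domain. It satisfies \eqref{eq: PDE2} at points of valence one and \eqref{eq: PDE3} at points of valence two.
\end{thm}
\begin{proof}
We use the recursive form of the operator \eqref{eq: BSA}, as in \cite{BDIZ}. Let $t_1,\ldots,t_s$ be auxiliary variables. Extend the assignment $\det(t_i^{a_k})\mapsto\zeta[a_1,\ldots,a_s]$ linearly to a map $P\mapsto\zeta[P]$ on antisymmetric polynomials divisible by $t_1\cdots t_s$. The right side in Lemma~\ref{lem: Ward} corresponds to the operator $\mathsf L_m=\sum_it_i^{m+1}\partial_{t_i}$. Define polynomials $P_k$ by the formal series
\[
P(u)=\sum_{k\ge0}P_k\,u^k=\prod_{i<l}(t_l-t_i)\prod_{i=1}^st_i\,(1-ut_i)^{1/2}.
\]
Thus $\zeta[P_0]=\zeta[1,\ldots,s]$. Put $Y_i=ut_i/(1-ut_i)$ and $\vartheta=u\partial_u$. We have $\sum_{m\ge1}u^m\mathsf L_m=\sum_it_iY_i\partial_{t_i}$, and
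\[
\frac{t_iY_i-t_lY_l}{t_i-t_l}=Y_i+Y_l+Y_iY_l,\qquad \vartheta Y_i=Y_i+Y_i^2,\qquad\frac{\vartheta P}P=-\frac12\sum_iY_i .
\]
It follows that
\[
\frac1P\sum_{m\ge1}u^m\mathsf L_mP=s\sum_iY_i+\sum_{i<l}Y_iY_l-\frac12\sum_iY_i^2=\frac{2\vartheta^2P-2(s+1)\vartheta P}{P}.
\]
Comparing coefficients gives $\sum_{m=1}^k\mathsf L_mP_{k-m}=-2k(s+1-k)P_k$.

If $\det(t_i^{a_l})$ with $a_1<\cdots<a_s$ occurs in $P_k$, then the numbers $a_l-l$ are non-negative, non-decreasing, and sum to $k$. So $a_l=l$ for $l\le s-k$. Hence Lemma~\ref{lem: Ward} applies to $\sL_{-m}\zeta[P_k]$ whenever $m+k\le s+1$, and we obtain
\[
\sum_{m=1}^k\sL_{-m}\,\zeta[P_{k-m}]=-2k(s+1-k)\,\zeta[P_k],\qquad k=1,\ldots,s+1 .
\]
These identities hold on every marked domain. For $k\le s$ they express $\zeta[P_k]$ through iterated derivatives of $\zeta[P_0]$. Each of these derivatives exists, by Lemma~\ref{lem: Ward} and the same degree count. For $k=s+1$ the right side vanishes, and substitution yields \eqref{eq: BSA}.

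For $s=1$, Equation~\eqref{eq: BSA} is \eqref{eq: PDE2}. For $s=2$, Lemma~\ref{lem: Ward} gives
\begin{align*}
\sL_{-1}^3\,\zeta[1,2]&=12\,\zeta[2,4]+24\,\zeta[1,5],\\
\sL_{-2}\sL_{-1}\,\zeta[1,2]&=6\,\zeta[1,5],\\
\sL_{-3}\,\zeta[1,2]&=-\zeta[2,4]+2\,\zeta[1,5],
\end{align*}
and \eqref{eq: PDE3} follows.
\end{proof}

\subsection{Boundary visits}

Give $\pin$ and $\pout$ valence one, and each $\hat p_k$ valence two. The two vertices at $\hat p_k$ are the endpoints of $\hat e_k^\delta$. Choose a direction for each of these edges. Pair the vertex $v_{\mathrm{in}}$ with the tail of $\hat e^\delta_1$, the head of each $\hat e_k^\delta$ with the tail of the next, and the head of $\hat e^\delta_{N'}$ with $v_{\mathrm{out}}$. Let $\mathcal A$ be the set of the $2^{N'}$ pair partitions obtained in this way. The order of the visits is \emph{topologically possible} if some $\alpha\in\mathcal A$ is realizable.

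\begin{thm}\label{thm: visits}
Put $\zeta=\sum_{\alpha\in\mathcal A}\zeta_\alpha$. In every flat marked domain,
\[
\lim_{\delta\to0}\ \frac1{\delta^{3N'}}\,\PR\big[\lambda^\delta\text{ uses }\hat e^\delta_1,\ldots,\hat e^\delta_{N'}\text{ in this order}\big]=\frac{\zeta(\Lambda)}{K_\Lambda(\pin,\pout)} .
\]
The function $\zeta$ is conformally covariant with weights $1,1,3,\ldots,3$ and solves \eqref{eq: PDE2} and \eqref{eq: PDE3}. It is positive exactly when the order is topologically possible.
\end{thm}
\begin{proof}
The LERW equals a given simple path $\gamma$ from $v_{\mathrm{in}}$ to $v_{\mathrm{out}}$ with probability $w(\gamma)/\Delta_{V^\delta}^{-1}(v_{\mathrm{in}},v_{\mathrm{out}})$. Deleting the visited edges is a bijection from the paths in the event onto the families in \eqref{eq: Z} with $\alpha\in\mathcal A$, and it preserves the vertex set. The probability is therefore
\[
\sum_{\alpha\in\mathcal A}Z_\alpha^\delta\Big/\Delta_{V^\delta}^{-1}(v_{\mathrm{in}},v_{\mathrm{out}}).
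\]
The denominator is $\delta^2\langle\ell^\delta_{\mathrm{in},1},\ell^\delta_{\mathrm{out},1}\rangle$. By Lemma~\ref{lem: approx}, the inner product tends to $K_\Lambda(\pin,\pout)>0$. Since $h=2+3N'$, Theorem~\ref{thm: limit} gives the limit. The other claims follow from Propositions~\ref{prop: cov} and~\ref{prop: pos} and Theorem~\ref{thm: PDE}.
\end{proof}

\appendix
\section{An example boundary visit formula}\label{app}

Represent an annulus as the cylinder $\Lambda=\{0<\im z<\tau\}/2\pi\Z$. Section~\ref{sec: UST} uses only the grid and the flat metric, so it applies here along the meshes $\delta\in\{2\pi/M:M\in\mathbb N\}$. Let the LERW run between the points $x_1$ and $x_2$ of the lower circle, and consider one visit at $\hat x+\mathrm i\tau$ on the upper circle.

The expansion in Lemma~\ref{lem: expansion} is valid for arbitrary $g_i\in\mathrm{SL}_2(\C)$ and arbitrary vectors $\xi_a$. Use one cut, with $g=-1$. Take $\xi_a=(1,0)^T$ on the lower circle and $\xi_a=(0,1)^T$ on the upper one. Only configurations in which both paths cross the cylinder contribute, and these leave no room for a non-contractible cycle. Shifting the matching of the endpoints by one step in the universal cover changes both the sign of the pair partition and the sign of the holonomy. So all configurations have the same sign. This is the parity argument of \cite{Law,AO}. With $\Delta_-$ the antiperiodic Laplacian, we get
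\[
\sum_{\alpha\in\mathcal A}Z_\alpha^\delta=\frac{\det\Delta_-}{\det\Delta}\,\Big|\det\big(\Delta_-^{-1}(v,\hat v)\big)\Big|,
\]
where $v\in\{v_{\mathrm{in}},v_{\mathrm{out}}\}$ and $\hat v$ runs over the endpoints of the visited edge.

Both factors are computed by separating variables. A vertical mode with eigenvalue $2\cosh\mu-2$ contributes $\coth^2(M\mu/2)$ to the ratio of determinants, and $M\mu\to2\pi^2k/\tau$ for the $k$:th mode. The antiperiodic excursion kernel between the two circles is
\[
K_-(x)=\frac1{2\pi}\sum_{k\in\Z+\frac12}\frac{k\,e^{\mathrm ikx}}{\sinh k\tau}.
\]
The boundary visit amplitude is therefore
\[
\zeta=\prod_{k\ge1}\coth^2\Big(\frac{\pi^2k}\tau\Big)\times\Big|K_-(\hat x-x_1)\,K_-'(\hat x-x_2)-K'_-(\hat x-x_1)\,K_-(\hat x-x_2)\Big| .
\]

\end{document}
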